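\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\weak}{\rightharpoonup}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}[thm]{Assumption}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\newtheorem{definition}[thm]{\bf Definition}
\numberwithin{equation}{section}

\title{A short existence proof for a cross-diffusion system\\ with independent drifts and fast diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Elbar and Santambrogio on global weak solutions for two populations on the one-dimensional torus, driven by a common pressure with exponent $0<\alpha\le1$ and by two different potentials. The proof includes the construction of the approximate solutions, and the only result it quotes from the theory of PDEs is the classical solvability of a scalar, uniformly parabolic equation. It needs no mixing condition and applies to all initial data of finite energy.
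\end{abstract}
\vskip .7cm

\noindent{\makebox[1in]\hrulefill}\newline

\section{Introduction}

Two populations sharing a habitat feel the same crowding, but need not be attracted to the same places. A basic model for their densities $\rho(t,x)$ and $\mu(t,x)$, with $t\in[0,T]$ and $x\in\T:=\R/\Z$, is
\begin{align}
\p_t\rho-\p_x\left(\rho\,\p_xf'(\rho+\mu)\right)-\p_x\left(\rho\,\p_xV\right)&=0,\label{eq:rho}\\
\p_t\mu-\p_x\left(\mu\,\p_xf'(\rho+\mu)\right)-\p_x\left(\mu\,\p_xW\right)&=0,\label{eq:mu}
\end{align}
with non-negative initial data $\rho_0,\mu_0$. The pressure $f'$ accounts for crowding, and the potentials $V,W$ for the preferences of each species. Only the sum $S:=\rho+\mu$ is regularized by the diffusion. Along an approximation, the flux $\rho\,\p_xf'(S)$ is therefore a product of two weakly convergent factors, and the existence problem consists in identifying its limit. The purpose of this note is to do so by elementary means.\\

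\textbf{Comparison with the literature.} After the construction of segregated solutions in~\cite{KM}, two methods have been developed for data that may overlap.

The first one propagates a $\mathrm{BV}$ bound on a ratio of the densities. M\'esz\'aros and Parker~\cite{MP1} introduced it for the logarithmic pressure, under the mixing condition $\log(\rho_0/\mu_0)\in BV$. Elbar and Santambrogio~\cite{ES} extended it to fast diffusion, and theirs is the theorem we reprove. They derive the estimates for smooth solutions and refer to~\cite{MP1} for the approximation. In~\cite{MP2}, on an interval, the mixing condition is weakened to $\rho_0/(\rho_0+\mu_0)\in BV$. This method requires differentiating the equation of the ratio, finding a corrector for the highest-order terms, and regularizing in a way that preserves the cancellation.

The second method is compensated compactness~\cite{Murat,Tartar}, first applied to this system by Skrzeczkowski~\cite{Skr}. His work is the closest to ours. It covers every exponent $\alpha>0$ and nonlocal drifts, but assumes bounded data, so it does not contain the theorem of~\cite{ES}. He proves $L^\infty$ bounds for a viscous system, estimates the defect of strong convergence of $\p_xS^\alpha$, shows that the joint Young measure of $\rho/S$ and $\p_xS^\alpha$ is supported on a line, and reduces it with a third balance law.

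We follow the second method and borrow several ideas. Our balance law~\eqref{eq:Sz2} corresponds, up to a linear combination, to the law for $\rho^2/S$ used in~\cite{Skr} when $\alpha\le2$. That the div--curl lemma decorrelates the total flux from the composition of the mixture was observed by Elbar~\cite{Elbar}, for a system with different mobilities. The last algebraic step is the classical one-entropy argument for the Burgers equation~\cite{Tartar}, written without Young measures as in~\cite{CL}. Our contribution is the reduction of the whole theorem to these ingredients, through a scheme made of scalar equations and two energy estimates valid for unbounded data. As a result we need no $\mathrm{BV}$ estimate on the ratio, no uniform $L^\infty$ bound on the densities, no Young or defect measures, no Aubin--Lions lemma and no theory of parabolic systems. The one case of the div--curl lemma that we use is proved below.\\

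\textbf{Notations and functional settings.} We set $Q:=(0,T)\times\T$ and, for $0<\tau<T$, $Q_\tau:=(\tau,T)\times(0,1)$, functions on $\T$ being seen as periodic functions. Constants $C$ may depend on $\alpha,T,V,W,\rho_0,\mu_0$, but never on the approximation index $n$. Any further dependence is displayed, as in $C(\tau)$.

\subsection{Main result}

The nonlinearity and the notion of solution are those of~\cite{ES}.

\begin{ass}\label{ass}
For some $0<\alpha\le1$ we have $sf''(s)=(s^\alpha)'$. Thus, up to an irrelevant affine function, $f(s)=s^\alpha/(\alpha-1)$ if $\alpha<1$ and $f(s)=s\log s$ if $\alpha=1$.
\end{ass}

\begin{definition}[Weak solution]\label{def}
We call $(\rho,\mu)$ a \emph{weak solution} of \eqref{eq:rho}--\eqref{eq:mu} if, with $S=\rho+\mu$,
\begin{enumerate}
\item $\rho$ and $\mu$ are non-negative and belong to $L^\infty((0,T);L^1(\T))$;
\item $\sqrt\rho\,\p_xf'(S)$ and $\sqrt\mu\,\p_xf'(S)$ belong to $L^2(Q)$;
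\item for all $\varphi\in C_c^\infty([0,T)\times\T)$,
$$
\iint_Q\left[-\rho\,\p_t\varphi+\left(\rho\,\p_xf'(S)+\rho\,\p_xV\right)\p_x\varphi\right]=\int_\T\rho_0\,\varphi(0,\cdot),
$$
and the same holds with $(\mu,W,\mu_0)$ in place of $(\rho,V,\rho_0)$.
\end{enumerate}
\end{definition}

Our solution satisfies $S^\alpha\in L^1((0,T);W^{1,1}(\T))$. For a.e.\ $t$ the set $\{S(t,\cdot)>0\}$ is thus open, and $\p_xf'(S)=S^{-1}\p_xS^\alpha$ is an ordinary weak derivative there. The products in the definition are zero where $S=0$. Remark~\ref{rem:reading} shows that this agrees with the way they are understood in~\cite{ES}.

\begin{thm}[Global existence]\label{thm:main}
Let Assumption~\ref{ass} hold, let $V,W\in C^2(\T)$, and let $\rho_0,\mu_0\in L^1(\T)$ be non-negative with $f(\rho_0+\mu_0)\in L^1(\T)$. Then \eqref{eq:rho}--\eqref{eq:mu} has a weak solution in the sense of Definition~\ref{def}.
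\end{thm}

\begin{remark}
The condition $f(\rho_0+\mu_0)\in L^1(\T)$ is automatic if $\alpha<1$. If $\alpha=1$, it follows by convexity from $\rho_0\log\rho_0,\ \mu_0\log\mu_0\in L^1(\T)$. Hence Theorem~\ref{thm:main} contains the main theorem of~\cite{ES}, which assumes these entropy bounds together with $\log(\rho_0/\mu_0)\in BV(\T)$ and $V,W\in C^3(\T)$.
\end{remark}

\subsection{Sketch of proof}

Set
$$
z:=\frac{\rho-\mu}{S}\in[-1,1],\qquad \vv:=\frac{\p_xV+\p_xW}{2},\qquad \ww:=\frac{\p_xV-\p_xW}{2}.
$$
As is customary for two-phase flows in porous media, we eliminate the pressure gradient in favor of the total flux $F:=\p_xS^\alpha+S(\vv+\ww z)$. The sum and the difference of \eqref{eq:rho} and \eqref{eq:mu} become
\begin{equation}\label{eq:Sz}
\p_tS=\p_xF,\qquad \p_t(Sz)=\p_x\left(zF+a(1-z^2)\right),\qquad a:=S\ww.
\end{equation}
The first equation is a fast-diffusion equation with a bounded drift. Its estimates use nothing about $z$ except $|z|\le1$. We may therefore delay $z$ in the drift, as in Tonelli's method for ODEs, and this decouples the system.

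The second equation is a Burgers equation carried by the flux $F$. It yields one more balance law, for $Sz^2$. We then have three laws, for $Sz^k$ with $k=0,1,2$, whose fluxes contain $F$ only through the term $z^kF$. Hence $F$ drops out of the determinant of any two density--flux pairs. These determinants are weakly continuous, and this identifies the limits of both nonlinear terms $zF$ and $az^2$.

\section{The approximating scheme}

We assume $M:=\int_\T(\rho_0+\mu_0)>0$, since otherwise $\rho=\mu=0$ is a solution. Let $\rho_{0,n},\mu_{0,n},\vv_n,\ww_n$ be the convolutions of $\rho_0,\mu_0,\vv,\ww$ with the heat kernel of $\T$ at time $1/n$. The first two converge in $L^1(\T)$ and the last two in $C^1(\T)$. The functions
$$
S_{0,n}:=\rho_{0,n}+\mu_{0,n}>0,\qquad z_{0,n}:=\frac{\rho_{0,n}-\mu_{0,n}}{S_{0,n}}\in[-1,1]
$$
are smooth. We prescribe $S_n(0)=S_{0,n}$ and $z_n(t)=z_{0,n}$ for $t\le0$, and we solve for $t>0$
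\begin{align}
\p_tS_n&=\p_xF_n,\label{eq:Sn}\\
\p_t(S_nz_n)&=\p_x\left(z_nF_n+a_n(1-z_n^2)\right)+\tfrac1n\p_{xx}z_n,\label{eq:zn}
\end{align}
where
$$
F_n:=\p_xS_n^\alpha+S_nb_n,\qquad b_n(t):=\vv_n+\ww_n\,z_n\!\left(t-\tfrac1n\right),\qquad a_n:=S_n\ww_n.
$$
Given \eqref{eq:Sn}, Equation \eqref{eq:zn} is equivalent to
\begin{equation}\label{eq:zn2}
S_n\p_tz_n=\tfrac1n\p_{xx}z_n+(F_n-2a_nz_n)\,\p_xz_n+(1-z_n^2)\,\p_xa_n.
\end{equation}

We use the following classical fact on scalar equations. \emph{Let $I$ be an open interval and let $A>0$, $B$, $E$ be smooth functions on $[t_0,t_1]\times\T\times I$. Suppose that
\begin{equation}\label{eq:scalar}
\p_tu=\p_x\left(A(t,x,u)\,\p_xu\right)+B(t,x,u)\,\p_xu+E(t,x,u)
\end{equation}
has a subsolution $u_-(t)$ and a supersolution $u_+(t)$, both smooth with values in $I$. Then every smooth datum with $u_-(t_0)\le u(t_0,\cdot)\le u_+(t_0)$ gives a solution $u\in C^\infty([t_0,t_1]\times\T)$ with $u_-\le u\le u_+$.} This is the solvability of uniformly parabolic equations~\cite[Chapter~V]{LSU}, combined with the comparison principle, after truncating the coefficients outside a compact subinterval of $I$.

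\begin{proposition}\label{prop:scheme}
System \eqref{eq:Sn}--\eqref{eq:zn} has a solution with $S_n>0$ and $|z_n|\le1$, such that $S_n$, $z_n$ and all their space derivatives are Lipschitz on $[0,T]\times\T$. In particular $|b_n|\le C$ and $\int_\T S_n(t)=M$ for all $t$.
\end{proposition}

\begin{proof}
We construct a smooth solution on each interval $[t_0,t_1]=[\frac in,\frac{i+1}n]$, by induction on $i\ge0$. On such an interval $b_n$ is already known and smooth. So \eqref{eq:Sn} has the form \eqref{eq:scalar}, with $I=(0,\infty)$, $A=\alpha u^{\alpha-1}$, $B=b_n$ and $E=u\,\p_xb_n$. With $\lambda:=\max|\p_xb_n|$, we take
$$
u_-=e^{-\lambda(t-t_0)}\min S_n(t_0),\qquad u_+=e^{\lambda(t-t_0)}\max S_n(t_0),
$$
and obtain a smooth $S_n>0$. Now $F_n$ and $a_n$ are known as well. After division by $S_n$, Equation \eqref{eq:zn2} has the form \eqref{eq:scalar} with $I=\R$, and the constants $u_\pm=\pm1$ solve it. This gives $z_n$. Conservation of mass follows by integrating \eqref{eq:Sn}.
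\end{proof}

\section{Estimates on $S$}

We need one estimate up to the initial time, and a stronger one away from it.

\begin{proposition}\label{prop:S}
For every $\tau\in(0,T)$,
\begin{gather}
\iint_Q\frac{F_n^2}{S_n}\le C,\label{eq:energy}\\
\sup_{\tau\le t\le T}\int_\T S_n^{1+\alpha}+\iint_{Q_\tau}\left(S_n^{2+2\alpha}+F_n^2+|\p_xS_n|\right)\le C(\tau).\label{eq:local}
\end{gather}
\end{proposition}

\begin{proof}
We omit the index $n$. Since $\p_xf'(S)=F/S-b$, Equation \eqref{eq:Sn} gives
$$
\frac{d}{dt}\int_\T f(S)=-\int_\T\frac{F^2}{S}+\int_\T bF\le-\frac12\int_\T\frac{F^2}{S}+\frac12\int_\T b^2S .
$$
The last term is bounded. By Jensen's inequality, $\int_\T f(S(0))\le\int_\T f(\rho_0+\mu_0)$ and $\int_\T f(S(T))\ge f(M)$. Integrating in time we obtain \eqref{eq:energy}.

Next let $Y(t):=\frac1{1+\alpha}\int_\T S^{1+\alpha}$ and $D(t):=\int_\T|\p_xS^\alpha|^2$. The function $S(t,\cdot)$ takes the value $M$ somewhere, and $|\p_xS^{\alpha+1/2}|=C\sqrt S\,|\p_xS^\alpha|$. By the Cauchy--Schwarz inequality, $\max_\T S^{\alpha+1/2}\le C(1+\sqrt D)$. Hence, for a constant $C_0$ independent of $n$ and $t$,
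\begin{equation}\label{eq:GN}
\int_\T S^{2+2\alpha}\le M\max_\T S^{1+2\alpha}\le C_0(1+D).
\end{equation}
Multiplying \eqref{eq:Sn} by $S^\alpha$ we find
$$
Y'=-D-\int_\T Sb\,\p_xS^\alpha\le-\frac D2+C\int_\T S^2 .
$$
Therefore, by Young's inequality, for any $\delta>0$,
$$
(t^2Y)'+\frac{t^2}{2}D\le\int_\T\left(2tS^{1+\alpha}+Ct^2S^2\right)\le\delta t^2\int_\T S^{2+2\alpha}+C(\delta).
$$
With $\delta=1/(4C_0)$ and \eqref{eq:GN}, this becomes $(t^2Y)'+\frac14t^2D\le C$. Thus $t^2Y(t)$ and $\int_0^Tt^2D\,dt$ are bounded. We deduce \eqref{eq:local} from \eqref{eq:GN} and the inequalities
\[
|F|\le|\p_xS^\alpha|+CS,\qquad \alpha|\p_xS|=S^{1-\alpha}|\p_xS^\alpha|\le(1+S)|\p_xS^\alpha|.\qedhere
\]
\end{proof}

\section{The equations on $S$, $Sz$ and $Sz^2$}

Let $q_0(s):=0$, $q_1(s):=1-s^2$ and $q_2(s):=-\frac43s^3$, and define the fluxes
\begin{equation}\label{eq:J}
J_{k,n}:=z_n^kF_n+a_nq_k(z_n)+\tfrac1n\p_x(z_n^k),\qquad k=0,1,2.
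\end{equation}

\begin{proposition}\label{prop:laws}
Let $\tau\in(0,T)$. The quantity $\p_t(S_nz_n^k)-\p_xJ_{k,n}$ vanishes for $k=0,1$, and is bounded in $L^1(Q_\tau)$ for $k=2$. Moreover $\frac1n\p_xz_n\to0$ in $L^2(Q_\tau)$.
\end{proposition}

\begin{proof}
The cases $k=0,1$ are \eqref{eq:Sn} and \eqref{eq:zn}. Multiply \eqref{eq:zn2} by $2z_n$ and \eqref{eq:Sn} by $z_n^2$, and add. Since $-4a_nz_n^2\p_xz_n=-\frac43\p_x(a_nz_n^3)+\frac43z_n^3\p_xa_n$, we obtain
\begin{equation}\label{eq:Sz2}
\p_t(S_nz_n^2)-\p_xJ_{2,n}=\left(2z_n-\tfrac23z_n^3\right)\p_xa_n-\tfrac2n|\p_xz_n|^2 .
\end{equation}
The first term on the right is bounded in $L^1(Q_\tau)$ by \eqref{eq:local}, because $|\p_xa_n|\le C(S_n+|\p_xS_n|)$. Integrating \eqref{eq:Sz2} over $(\tau,T)\times\T$ and using $0\le\int_\T S_nz_n^2\le M$, we get $\frac1n\iint_{Q_\tau}|\p_xz_n|^2\le C(\tau)$. Both remaining claims follow.
\end{proof}

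\section{Weak limits and compactness}

\subsection{A div--curl identity and compactness of $S$}

The following case of the div--curl lemma of Murat and Tartar reduces to an integration by parts.

\begin{proposition}\label{prop:divcurl}
Let $u_n,J_n,e_n,K_n$ be Lipschitz functions on $\overline{Q_\tau}$ which converge weakly in $L^2(Q_\tau)$ to $u,J,e,K$. Assume that
\begin{enumerate}
\item $\p_tu_n=\p_xJ_n$, and $\sup_t\|u_n(t)\|_{L^p(0,1)}$ is bounded for some $p>1$;
\item $\p_te_n-\p_xK_n$ is bounded in $L^1(Q_\tau)$.
\end{enumerate}
Then $u_nK_n-e_nJ_n\to uK-eJ$ in the sense of distributions on $Q_\tau$.
\end{proposition}

\begin{proof}
The function $\psi_n(t,x):=\int_0^xu_n(t,y)\,dy+\int_\tau^tJ_n(s,0)\,ds$ satisfies $\p_x\psi_n=u_n$, $\p_t\psi_n=J_n$ and $\psi_n(\tau,0)=0$. Let $L$ be a bound for $\sup_t\|u_n(t)\|_{L^p}$ and $\|J_n\|_{L^2}$. H\"older's inequality gives $|\psi_n(t,x)-\psi_n(t,y)|\le L|x-y|^{1-1/p}$. Comparing $\psi_n$ with its average over a space interval of length $\ell\le1$ containing $x$, we also get
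$$
|\psi_n(t,x)-\psi_n(s,x)|\le 2L\,\ell^{1-1/p}+L\sqrt{|t-s|/\ell}.
$$
As $\ell$ is arbitrary, the $\psi_n$ are equicontinuous. Along a subsequence they converge uniformly to some $\psi$, with $\p_x\psi=u$ and $\p_t\psi=J$. For $\varphi\in C_c^\infty(Q_\tau)$,
$$
\iint\varphi\left[(u_n-u)K_n-e_n(J_n-J)\right]=\iint(\psi_n-\psi)\left[\p_t(\varphi e_n)-\p_x(\varphi K_n)\right]\longrightarrow0,
$$
since the last bracket is bounded in $L^1(Q_\tau)$. Finally $\iint\varphi(uK_n-e_nJ)\to\iint\varphi(uK-eJ)$ by weak convergence. This limit does not depend on the subsequence.
\end{proof}

From now on we extract subsequences without relabeling. By \eqref{eq:local} and a diagonal argument, $S_n\weak S$ and $F_n\weak F$ in $L^2(Q_\tau)$ for every $\tau$. We set $a:=S\ww$.

\begin{proposition}\label{prop:strong}
We have $S_n\to S$ and $a_n\to a$ strongly in $L^1(Q)$ and in every $L^2(Q_\tau)$. Moreover $\int_\T S(t)=M$ for a.e.\ $t$.
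\end{proposition}

\begin{proof}
By \eqref{eq:local}, Proposition~\ref{prop:divcurl} applies to $(u_n,J_n)=(S_n,F_n)$ and $(e_n,K_n)=(0,S_n)$, with $p=1+\alpha$. It gives $S_n^2\to S^2$ in distributions, hence weakly in $L^{1+\alpha}(Q_\tau)$, where $S_n^2$ is bounded. So the $L^2(Q_\tau)$ norms converge, and $S_n\to S$ strongly in $L^2(Q_\tau)$. It follows that $\int_\T S(t)=M$ for a.e.\ $t$, and that $\limsup_n\|S_n-S\|_{L^1(Q)}\le2M\tau$ for every $\tau$. The claims on $a_n$ follow because $\ww_n\to\ww$ uniformly.
\end{proof}

\subsection{Identification of the fluxes}

For $0\le k\le4$, let $m_k$ be the weak-$*$ limit of $z_n^k$ in $L^\infty(Q)$, and set $z:=m_1\in[-1,1]$. The weak-$*$ limits of $q_k(z_n)$ are
$$
\bar q_0=0,\qquad\bar q_1=1-m_2,\qquad\bar q_2=-\tfrac43m_3 .
$$
By \eqref{eq:energy}, we may assume that $z_n^kF_n/\sqrt{S_n}\weak H_k$ in $L^2(Q)$ for $k=0,1,2$. Since $\sqrt{S_n}\to\sqrt S$ in $L^2(Q)$,
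\begin{equation}\label{eq:Pk}
z_n^kF_n\weak P_k:=\sqrt S\,H_k\quad\text{weakly in }L^1(Q).
\end{equation}
By \eqref{eq:local} this convergence also holds weakly in every $L^2(Q_\tau)$. Note that $P_0=F$.

\begin{proposition}\label{prop:limits}
Almost everywhere in $Q$ we have $P_1=zF$ and $a\,m_2=a\,z^2$.
\end{proposition}

\begin{proof}
Where $S=0$ we have $P_1=F=a=0$, so it suffices to prove the identities on $\{S>0\}$.

Let $0\le j<k\le2$ and $\tau\in(0,T)$. By Propositions~\ref{prop:laws} and~\ref{prop:strong}, we have $S_nz_n^k\weak Sm_k$ and $J_{k,n}\weak P_k+a\bar q_k$ in $L^2(Q_\tau)$, and likewise for $j$. Thanks to \eqref{eq:local} and Proposition~\ref{prop:laws}, we can apply Proposition~\ref{prop:divcurl} to
$$
(u_n,J_n)=(S_nz_n^j,J_{j,n}),\qquad(e_n,K_n)=(S_nz_n^k,J_{k,n}).
$$
By \eqref{eq:J}, the terms containing $F_n$ cancel in the determinant:
$$
u_nK_n-e_nJ_n=S_na_n\left(z_n^jq_k(z_n)-z_n^kq_j(z_n)\right)+O\left(\tfrac1nS_n|\p_xz_n|\right).
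$$
In $L^1(Q_\tau)$, the error tends to $0$ and $S_na_n\to Sa$. Let $d_{jk}$ be the weak-$*$ limit of $z_n^jq_k(z_n)-z_n^kq_j(z_n)$. Passing to the limit and dividing by $S$, we obtain, since $\tau$ is arbitrary,
\begin{equation}\label{eq:key}
a\,d_{jk}=m_j\left(P_k+a\bar q_k\right)-m_k\left(P_j+a\bar q_j\right)\quad\text{a.e.\ on }\{S>0\}.
\end{equation}

First take $j=0$. Then $d_{0k}=\bar q_k$, and \eqref{eq:key} reads $P_k=m_kF$ for $k=1,2$. This contains the first claim.

Now take $(j,k)=(1,2)$. We have just shown that $m_1P_2-m_2P_1=0$, and $d_{12}=-m_2-\frac13m_4$. Hence \eqref{eq:key} reduces to $a\,(m_4-4zm_3+3m_2^2)=0$. But
$$
m_4-4zm_3+3m_2^2=\left(m_4-4zm_3+6z^2m_2-3z^4\right)+3\left(m_2-z^2\right)^2,
$$
and the first bracket is non-negative, being the weak-$*$ limit of $(z_n-z)^4$. So $m_2=z^2$ a.e.\ on $\{a\ne0\}$.
\end{proof}

It only remains to return to the original unknowns.

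\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\rho:=\frac{1+z}{2}S$ and $\mu:=\frac{1-z}{2}S$. These functions are non-negative and their sum $S$ has mass $M$, which gives the first item of Definition~\ref{def}.

Translations are continuous in $L^1$, so the delayed functions $z_n(\cdot-\frac1n)$ also converge weakly-$*$ to $z$. Moreover $S_n\to S$ and $S_n^\alpha\to S^\alpha$ in $L^1(Q)$. Passing to the limit in the definition of $F_n$ we find, in the sense of distributions,
\begin{equation}\label{eq:F}
\p_xS^\alpha=F-S(\vv+\ww z)=\sqrt S\,G,\qquad G:=H_0-\sqrt S\,(\vv+\ww z)\in L^2(Q).
\end{equation}
Thus $S^\alpha\in L^1((0,T);W^{1,1}(\T))$, and both $\sqrt\rho\,|\p_xf'(S)|$ and $\sqrt\mu\,|\p_xf'(S)|$ are at most $|G|$. This gives the second item.

Finally we test \eqref{eq:Sn} and \eqref{eq:zn} with $\varphi\in C_c^\infty([0,T)\times\T)$. The viscous term $\frac1n\iint_Qz_n\p_{xx}\varphi$ tends to $0$. The other terms converge by Proposition~\ref{prop:strong} and \eqref{eq:Pk}, and Proposition~\ref{prop:limits} identifies their limits:
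\begin{align*}
\iint_Q\left[-S\,\p_t\varphi+F\,\p_x\varphi\right]&=\int_\T(\rho_0+\mu_0)\,\varphi(0,\cdot),\\
\iint_Q\left[-Sz\,\p_t\varphi+\left(zF+S\ww(1-z^2)\right)\p_x\varphi\right]&=\int_\T(\rho_0-\mu_0)\,\varphi(0,\cdot).
\end{align*}
We take half the sum and half the difference of these identities. By \eqref{eq:F}, the resulting fluxes are
$$
\frac{1\pm z}{2}\,\bigl(F\pm S\ww(1\mp z)\bigr)=\frac{1\pm z}{2}\,\bigl(\p_xS^\alpha+S(\vv\pm\ww)\bigr).
$$
They vanish where $S=0$. Since $\vv+\ww=\p_xV$ and $\vv-\ww=\p_xW$, they equal $\rho\,\p_xf'(S)+\rho\,\p_xV$ and $\mu\,\p_xf'(S)+\mu\,\p_xW$ respectively. This is the third item.
\end{proof}

\begin{remark}\label{rem:reading}
In~\cite{ES}, the product $\sqrt S\,\p_xf'(S)$ is understood as the weak derivative of $\Lambda(S)$ on the whole torus, where $\Lambda'(s)=\alpha s^{\alpha-3/2}$. For our solution this is the same function. Indeed, for a.e.\ $t$ and every $0<\delta<M$, the function $\Lambda(\max\{S(t),\delta\})$ has derivative $G\mathbf 1_{\{S>\delta\}}$ by \eqref{eq:F}, and it equals $\Lambda(M)$ at a point where $S(t)=M$. It therefore converges in $H^1(\T)$ as $\delta\to0$. Hence $\Lambda(S)\in L^2((0,T);H^1(\T))$ and $\p_x\Lambda(S)=G\mathbf 1_{\{S>0\}}=\sqrt S\,\p_xf'(S)$.
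\end{remark}

\end{document}
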